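\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\calG}{\mathcal G}
\newcommand{\head}{\operatorname{head}}
\newcommand{\tail}{\operatorname{tail}}

\title{Shuffle-Exchange Counterexamples from Three Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chojecki's theorem that the shuffle-exchange network satisfies $d(k,3)=6$ for every $k\ge3$. After two destinations are exchanged in a simple permutation, counting forces the two packets involved to receive the same middle word in any five-step route, and a third packet then collides with one of them. The same counting applies to longer words. It gives $d(k,n)\ge2n$ for all $k\ge3$ and $n\ge3$, and also for $k=2$ and $n\ge9$. Hence the conjecture $d(k,n)=2n-1$ fails for binary networks as well.
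\end{abstract}
\maketitle

\section{Words of length three}\label{sec:three}

Fix $k,n\ge2$ and put $A=\{0,1,\ldots,k-1\}$. The words in $A^n$ are called packets. A step is a permutation of $A^n$ that sends every $x_1\cdots x_n$ to a word beginning with $x_2\cdots x_n$. Equivalently, it is the cyclic shift $\sigma$ followed by an element of the group $\calG$ of permutations that change only the last letter. Write $d(k,n)$ for the least $r$ such that every permutation of $A^n$ is a product of $r$ steps, that is, $(\sigma\calG)^r=\Sym(A^n)$. This equality passes from $r$ to $r+1$ on multiplying by $\sigma\calG$. Thus one permutation that is not a product of $r$ steps proves $d(k,n)>r$.

Let $\pi\in\Sym(A^n)$ and $r\ge n$. Give each packet $x$ a middle word $z(x)\in A^{r-n}$, and regard the letters of the concatenation $x\,z(x)\,\pi(x)$ as functions of $x$. A window is a block of $n$ consecutive positions in this concatenation. We call $z$ an $r$-step route for $\pi$ if every window is a bijection $A^n\to A^n$.

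\begin{lemma}\label{lem:route}
The products of $r$ steps are exactly the permutations that have an $r$-step route.
\end{lemma}

\begin{proof}
Given $r$ steps, write after $x$ the letters that they successively append. The windows of the resulting word are the successive images of $x$, so they are bijections. Conversely, if $W_0,\ldots,W_r$ are the windows of a route for $\pi$, then each map $W_{i-1}(x)\mapsto W_i(x)$ is a step, and together these steps take $W_0(x)=x$ to $W_r(x)=\pi(x)$.
\end{proof}

For $n=3$ we write $abc$ for a packet and $def$ for its image. The upper bound is the construction of \cite{Chojecki}. It uses K\"onig's theorem \cite{Konig}: the edges of a $k$-regular bipartite multigraph can be colored by $A$ so that each color occurs exactly once at each vertex.

\begin{proposition}\label{prop:six}
Every permutation of $A^3$ has a six-step route.
\end{proposition}

\begin{proof}
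View each packet as an edge from a left vertex $bc$ to a right vertex $de$. K\"onig's theorem gives a color $w$ for which $bcw$ and $wde$ are bijections. In particular $cw$ and $wd$ take each value $k$ times. Now view each packet as an edge from $cw$ to $wd$, and obtain a color $v$ for which $cwv$ and $vwd$ are bijections. Put $u=c+w\bmod k$. Any two of $c,u,w$ determine the third, so $bcu$, $cuv$, and $uvw$ are bijections too. Hence $abc\,uvw\,def$ is a route.
\end{proof}

Call a letter of a route balanced on a set of packets if it takes every value in $A$ equally often there. Since windows are bijections, a letter is balanced on any set defined by a condition on the other letters of a window containing it. Moreover, for $p\in S$ and $q\notin S$,
\begin{equation}\label{eq:swap}
\text{a letter balanced on both $S$ and $(S\setminus\{p\})\cup\{q\}$ has the same value at $p$ and $q$,}
\end{equation}
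because each value occurs $|S|/k$ times in both sets.

\begin{proposition}\label{prop:five}
If $k\ge3$, some permutation of $A^3$ has no five-step route.
\end{proposition}

\begin{proof}
Choose a permutation $\varphi$ of $A^2$ such that
\[
 \varphi(01)=10,\qquad \varphi(02)=20,\qquad \varphi(bc)\text{ begins with $0$ only if }c\in\{1,2\}.
\]
This is possible because, besides $01$ and $02$, there are $2k-2\ge k$ words ending in $1$ or $2$. Obtain $\pi$ from the permutation $abc\mapsto\varphi(bc)\,a$ by exchanging the images of $p=001$ and $q=002$. Thus $\pi(p)=200$, $\pi(q)=100$, and every other packet has $de=\varphi(bc)$.

Suppose that $abc\,uv\,def$ is a route for $\pi$. By the windows $bcu$, $uvd$, $cuv$, and $vde$, in that order,
\[
\begin{array}{llcl}
 u\text{ is balanced on} & \{\varphi(bc)\text{ begins with }1\} & \text{and on} & \{d=1\},\\[3pt]
 v\text{ is balanced on} & \{c=1\} & \text{and on} & \{\varphi^{-1}(de)\text{ ends in }1\}.
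\end{array}
\]
In each row the second set is the first with $p$ replaced by $q$. By \eqref{eq:swap}, the packets $p$ and $q$ have the same middle word $uv$.

Since the window $uvd$ is onto, some packet with this middle word has $d=0$. It is neither $p$ nor $q$, so it has $c\in\{1,2\}$ by the choice of $\varphi$. It therefore agrees with $p$ or with $q$ in the window $cuv$, a contradiction.
\end{proof}

\begin{theorem}[Chojecki]\label{thm:main}
If $k\ge3$, then $d(k,3)=6$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:route}, Proposition \ref{prop:six} says that $d(k,3)\le6$, and Proposition \ref{prop:five} says that $d(k,3)>5$.
\end{proof}

\section{Longer words}\label{sec:long}

The proof of Theorem \ref{thm:main} is complete, and this section records what else its method gives. For $k\ge3$ the example needs only padding. For $k=2$ we rotate three destinations instead of exchanging two, and read several bits in place of each of the letters $c$ and $d$.

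\begin{theorem}\label{thm:long}
If $k\ge3$ and $n\ge3$, or if $k=2$ and $n\ge9$, then $d(k,n)\ge2n$.
\end{theorem}

\begin{proof}
Put $(m,j,l,s)=(2,1,1,2)$ if $k\ge3$, and $(m,j,l,s)=(3,2,3,5)$ if $k=2$. In both cases $n\ge2s-1$ and $m<k^j\le k^l$. For $t\in A^s$, let $\head(t)$ and $\tail(t)$ be the integers whose base-$k$ digits are the first $j$ and the last $l$ letters of $t$, respectively. Choose $t_1,\ldots,t_m\in A^s$ and a permutation $\varphi$ of $A^s$ such that
\[
 \tail(t_h)=\head(\varphi(t_h))=h\quad(1\le h\le m),\qquad
 \head(\varphi(t))=0\ \Longrightarrow\ 1\le\tail(t)\le m.
\]
There are $k^{s-j}$ words with head $0$, and $mk^{s-l}-m$ words other than the $t_h$ with tail in $\{1,\ldots,m\}$. The choice is therefore possible, since $k\le2k-2$ in the first case and $8\le9$ in the second.

Let $x'$ denote the last $s$ letters of a packet $x$, and put $\rho(x)=\varphi(x')\,x_1\cdots x_{n-s}$. Let $p_h=0\cdots0\,t_h\in A^n$, with indices modulo $m$. Define $\pi(p_h)=\rho(p_{h+1})$, and let $\pi=\rho$ elsewhere. Write $y=\pi(x)$, and let $y'$ be the first $s$ letters of $y$. Thus $y'=\varphi(x')$ except at the packets $p_h$.

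Suppose that $x\,z_1\cdots z_{n-1}\,y$ is a $(2n-1)$-step route for $\pi$. Its inner windows are
\[
 U_i=x_{i+1}\cdots x_nz_1\cdots z_i,\qquad V_i=z_i\cdots z_{n-1}y_1\cdots y_i\qquad(1\le i\le n-1).
\]
Fix $i$ with $j\le i\le n-l$ and $h$ with $1\le h\le m$. If $i\le n-s$, then $U_i$ contains $x'$, and we compare the sets
\[
 \{\head(\varphi(x'))=h\}\qquad\text{and}\qquad\{\head(y')=h\}.
\]
Otherwise $i\ge s$, so $V_i$ contains $y'$, and we compare
\[
 \{\tail(x')=h\}\qquad\text{and}\qquad\{\tail(\varphi^{-1}(y'))=h\}.
\]
In either case $z_i$ is balanced on the first set by $U_i$ and on the second by $V_i$, and the second set is the first with $p_h$ replaced by $p_{h-1}$. By \eqref{eq:swap}, the word $w=z_j\cdots z_{n-l}$ has one value $w_0$ on all of $p_1,\ldots,p_m$.

The window $V_j$ consists of $w$, the digits of $\head(y')$, and $l-1$ further letters. Hence $k^{l-1}$ packets have $w=w_0$ and $\head(y')=0$. None of them is a $p_h$, so all have $1\le\tail(x')\le m$. Together with the $p_h$, this gives $k^{l-1}+m$ packets satisfying $w=w_0$ and $1\le\tail(x')\le m$. But $U_{n-l}$ consists of $w$, the digits of $\tail(x')$, and $j-1$ further letters, so there are only $mk^{j-1}$ such packets. We obtain $3\le2$ if $k\ge3$ and $7\le6$ if $k=2$. Thus $\pi$ has no $(2n-1)$-step route, and Lemma \ref{lem:route} gives the result.
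\end{proof}

\section{Literature and open cases}

The shuffle-exchange conjecture asserts that $d(k,n)=2n-1$; it goes back to the work of Stone and Bene\v{s} \cite{Stone,Benes}. The Open Problem Garden survey \cite{OPG} lists the bounds $2n-1\le d(k,n)\le3n-3$ and the value $d(k,2)=3$. The binary values $d(2,3)=5$ and $d(2,4)=7$ are also known \cite{RV,LT,DS}. A proof of the whole binary case was claimed by \c{C}am \cite{Cam} and shown to be faulty by Bao, Hwang, and Li \cite{BHL}. The description of routes by bijective windows is standard, and in the binary case it is the balanced-matrix formulation of Linial and Tarsi \cite{LT}.

Theorem \ref{thm:main} is the main shuffle-exchange result of \cite[Section 4]{Chojecki}, and we know of no other earlier proof. Lemma \ref{lem:route} and Proposition \ref{prop:six} are condensed from that paper. We also take from it the idea of starting with a permutation in which $bc$ determines $de$ and exchanging two destinations. Its observation that a perfect matching in $A\times A$ is determined by all but one of its points is the precursor of \eqref{eq:swap}.

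The simplification lies in the lower bound. The argument in \cite{Chojecki} builds a cyclic multigraph, attaches a set of color pairs to each vertex, and shows that these sets are perfect matchings. It then propagates equalities between them around the cycle, compares three exceptional pairs of blocks, and lifts the multigraph to a permutation. Routes of at most four steps are excluded separately. Proposition \ref{prop:five} instead counts $u$ and $v$ one at a time and uses each of the four inner windows directly, with no auxiliary graph or matching. Shorter routes are excluded by monotonicity.

Counting one letter at a time is also what permits longer words, for which \cite{Chojecki} expected that a new mechanism would be needed. We have not found Theorem \ref{thm:long}, or any binary counterexample, in the literature. With the known values above, it leaves the equality $d(k,n)=2n-1$ undecided only for $k=2$ and $5\le n\le8$. It does not settle the question from \cite{Chojecki} of whether $d(k,n)=3n-3$ for $k\ge3$. At length four the bounds are now $8\le d(k,4)\le9$ for these $k$.

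\begin{remark}
The other counterexample in \cite{Chojecki} is a simple $N$-regular two-stage graph, for each $N\ge2$, with $F=2$ and $R\ge N$. Here $F$ is the least number of concatenated copies that join every source to every target, and $R$ is the least number that route every $N$-regular multigraph of requests along edge-disjoint paths. That proof is already a single cut count, and we only restate it in coordinates. On $(\mathbb Z/2\mathbb Z)\times\{0,\ldots,N-1\}$, join $(\varepsilon,0)$ to every $(\varepsilon+1,j)$, and join $(\varepsilon,i)$ to every $(\varepsilon,j)$ when $i\ne0$. All indegrees and outdegrees equal $N$. One stage reaches just one half of the vertices. Two stages reach both halves, since the intermediate $j$ may be zero or nonzero, so $F=2$. Each stage has $N$ edges from half $0$ to half $1$, while $N$ requests from every $(\varepsilon,i)$ to $(\varepsilon+1,i)$ need $N^2$ such edges. Hence $R\ge N$.
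\end{remark}

\begin{thebibliography}{99}

\bibitem{BHL} X. Bao, F. K. Hwang, and Q. Li, \emph{Rearrangeability of bit permutation networks}, Theoret. Comput. Sci. \textbf{352} (2006), 197--214.

\bibitem{Benes} V. E. Bene\v{s}, \emph{Proving the rearrangeability of connecting networks by group calculations}, Bell System Tech. J. \textbf{54} (1975), 421--434.

\bibitem{Cam} H. \c{C}am, \emph{Rearrangeability of $(2n-1)$-stage shuffle-exchange networks}, SIAM J. Comput. \textbf{32} (2003), 557--585.

\bibitem{Chojecki} P. Chojecki, \emph{Bene\v{s} and shuffle-exchange counterexamples}, arXiv:2607.15296, 2026.

\bibitem{DS} H. Dai and X. Shen, \emph{Rearrangeability of 7-stage $16\times16$ shuffle exchange networks}, Front. Electr. Electron. Eng. China \textbf{3} (2008), 440--458.

\bibitem{Konig} D. K\"onig, \emph{\"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre}, Math. Ann. \textbf{77} (1916), 453--465.

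\bibitem{LT} N. Linial and M. Tarsi, \emph{Interpolation between bases and the shuffle exchange network}, European J. Combin. \textbf{10} (1989), 29--39.

\bibitem{OPG} Open Problem Garden, \emph{Shuffle-Exchange Conjecture}, \url{http://www.openproblemgarden.org}.

\bibitem{RV} C. S. Raghavendra and A. Varma, \emph{Rearrangeability of the five-stage shuffle/exchange network for $N=8$}, IEEE Trans. Commun. \textbf{35} (1987), 808--812.

\bibitem{Stone} H. S. Stone, \emph{Parallel processing with the perfect shuffle}, IEEE Trans. Comput. \textbf{C-20} (1971), 153--161.

\end{thebibliography}

\end{document}
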